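\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}

\begin{document}

\title[The Bellman function on the whole line]{The Bellman function associated with\\ the Chang--Wilson--Wolff theorem:\\ the whole line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B(x)$ be the supremum of the measures of the sets $\{f\ge x\}$ over all functions $f$ of mean zero whose dyadic square function is at most $1$. Nazarov, Vasyunin, and Volberg found $\B$ for $x\le1$, showed that it is an unknown multiple of the Gaussian tail for $x\ge\sqrt3$, and left the interval in between open. We determine $\B$ on the whole line. The multiple is given by an explicit variational formula and equals $3.223\ldots$. Between $1$ and $\sqrt3$ the graph is continuously differentiable and is the closure of a union of arcs, indexed by binary rationals and produced by an explicit recursion.
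\end{abstract}

\keywords{Bellman function, square function, Chang--Wilson--Wolff theorem, Gaussian tail}

\maketitle

\setcounter{section}{-1}
\section{Level 0: How to read this paper}

\subsection{Organization}
As in \cite{NVV}, the text is arranged in levels. Level~1 states the results. Level~2 derives them from a few properties of the pairs of points for which the Bellman inequality is an equality. Level~3 proves these properties, Level~4 contains the elementary inequalities, and Level~5 the numerical ones. Each level relies on the results of the deeper levels and on the notation of the earlier ones.

\subsection{Calculations}
No computer algebra is needed. Apart from arithmetic, we use only a few values of the logarithm and of the Gaussian tail, listed on Level~5. Decimal constants in inequalities are rounded in the safe direction.

\subsection{Global notation}
The following notation is kept throughout.
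\begin{itemize}
\item $\B$, $\Phi$, $M$, $c$, $t^\pm$, $\C_t$ (Level~\ref{level1});
\item $\bar x=\sqrt3-x$; the quantities $x,h,\nu,\tau,\lambda_\pm,\Lambda,g$ attached to a pair $(a,b)$; the functions $\ell$, $L_a$, $\kappa$, $u$ (Section~\ref{pairs});
\item tight pairs, long pairs, and parents (Section~\ref{tight});
\item $K_t$, $T_k$, $P_k$, $\delta_k$, $\eta_k$ (Section~\ref{sets}).
\end{itemize}

\section{Level 1: The problem and the results}\label{level1}

By the theorem of Chang, Wilson, and Wolff \cite{CWW}, a function with bounded square function has subgaussian tails. We are interested in the exact form of this statement in the dyadic case.

Let $\mu$ be the Lebesgue measure on $[0,1]$. For a dyadic interval $J\subset[0,1]$, let $h_J$ be $-1$ on its left half, $1$ on its right half, and $0$ elsewhere. For $f=\sum_Ja_Jh_J$, put $Sf=(\sum_Ja_J^2h_J^2)^{1/2}$, and let
$$
\B(x)=\sup\{\mu\{f\ge x\}\colon\|Sf\|_{L^\infty}\le1\}\,.
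$$
We also put
$$
\Phi(x)=\int_x^\infty e^{-y^2/2}\,dy\,,\qquad M[a,b]=\frac{a+b}{\sqrt{4+(a-b)^2}}\,.
$$

Nazarov, Vasyunin, and Volberg \cite{NVV} found $\B$ on $(-\infty,1]$, where it is described by their ``dyadic suspension bridge'' and has a dense set of corners in $[0,1]$. They also proved that $\B=c\Phi$ on $[\sqrt3,\infty)$ for some $c>0$. The value of $c$ and the function $\B$ on $(1,\sqrt3)$ were left open.

The number $C=\sqrt{2\pi}\,c$ is the best constant in the comparison
$$
\mu\{f\ge x\}\le C\,\mathbb P\{Z\ge x\}\,,\qquad\|Sf\|_{L^\infty}\le1\,,
$$
where $Z$ is a standard normal variable. The estimate $\B(x)\le(1+x^2)^{-1}$ of \cite{NVV} gives $C<6.01$. If $a_J$ depends only on the length of $J$, then $f$ is a Rademacher sum. For such sums the comparison is due to Pinelis \cite{P94}. An inductive proof, in which the threshold $\sqrt3$ appears, was given by Bobkov, G\"otze, and Houdr\'e \cite{BGH}. After the work \cite{P07}, Bentkus and Dzindzalieta \cite{BD} showed that the best constant for Rademacher sums is $3.178\ldots$. The last two papers use the symmetry of the distribution of $f$, which is absent here.

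For $t=m/2^n\in(0,1)$ with $m$ odd, write $t^\pm=t\pm2^{-n}$. Define plane sets $\C_t$ for all binary rational $t\in[0,1]$ by
$$
\C_0=\{(1,\tfrac12)\}\,,\qquad\C_1=\{(b,c\Phi(b))\colon b\ge\sqrt3\}\,,
$$
$$
\C_t=\Bigl\{\Bigl(M[a,b],\frac{p+q}2\Bigr)\colon(a,p)\in\C_{t^-},\ (b,q)\in\C_{t^+}\Bigr\}\,.
$$
This is a suspension bridge with one end attached to a point and the other to a curve. We prove the following.

\begin{itemize}
\item[\textbf{(A)}] \emph{The constant.} We have
\begin{equation}\label{const}
\frac1{2c}=\inf\Bigl\{2^n\Phi(a_n)-\sum_{k=0}^{n-1}2^k\Phi(b_k)\Bigr\}\,,
\end{equation}
where the infimum is over all $n\ge1$ and $b_0,\dots,b_{n-1}\ge\sqrt3$, with $a_0=1$ and $a_{k+1}=M[a_k,b_k]$. Moreover,
$$
3.2237<C<3.2240\,.
$$

\item[\textbf{(B)}] \emph{The function.} For all $x\ge1$,
\begin{equation}\label{bridge}
\B(x)=\sup\Bigl\{p\colon(y,p)\in\bigcup_t\C_t\,,\ y\ge x\Bigr\}\,.
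\end{equation}
For every binary rational $t\in(0,1)$, the set of $x$ with $(x,\B(x))\in\C_t$ is a non-degenerate closed interval $K_t\subset(1,\sqrt3)$. These intervals are disjoint, they are ordered in the same way as their indices, and their union is dense in $[1,\sqrt3]$.

\item[\textbf{(C)}] \emph{Smoothness.} The function $\B$ is of class $C^1$ on $(1,\infty)$. On $[1,\sqrt3]$ the difference $c\Phi(x)-\B(x)$ lies between two positive multiples of $(\sqrt3-x)^5$. In particular, $\sqrt3$ is the exact threshold.

\item[\textbf{(D)}] \emph{The speed of the construction.} Let $B_n$ be the least concave function of $\Phi$ on $[1,\infty)$ whose graph lies above all $\C_t$ with $2^nt\in\mathbb Z$. Then $0\le\B-B_n=O(16^{-n})$ uniformly.
\end{itemize}

For instance, over $K_{1/2}\subset(1.385,1.408)$ the graph of $\B$ is an arc of the curve $b\mapsto(M[1,b],\frac14+\frac c2\Phi(b))$. Together with \cite{NVV}, statements (A) and (B) determine $\B$ everywhere. As on $[0,1]$, the answer is a recursion. We do not claim a closed form for $c$ or for the endpoints of $K_t$.

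\section{Level 2: Tight pairs and the proofs of the main results}

\subsection{What we take from \cite{NVV}}
\begin{itemize}
\item[(F1)] The function $\B$ is continuous, equals $1$ on $(-\infty,0]$, strictly decreases to $0$ on $[0,\infty)$, and satisfies the \emph{Bellman inequality}
$$
\B(a)+\B(b)\le2\B(M[a,b])\qquad\text{for all real }a,b\,.
$$
It is the least non-negative non-increasing continuous function that equals $1$ on $(-\infty,0]$ and satisfies this inequality.
\item[(F2)] On $(0,\infty)$, $\B$ is a concave function of $\Phi$ and $\B\le c\Phi$, with equality on $[\sqrt3,\infty)$.
\item[(F3)] There is an increasing homeomorphism $\A\colon[0,\frac12]\to[0,1]$ such that $\B(\A(t))=1-t$, and $\A(t)=M[\A(t^-),\A(t^+)]$ for all binary rational $t\in(0,\frac12)$. In particular, $\B(1)=\frac12$.
\end{itemize}
We also borrow from \cite{NVV} the idea of comparing $M[M[a,y],M[b,y]]$ with $M[M[a,b],y]$. There this was done on $[0,1]^3$ by computer. We need other ranges, and treat them by hand in Section~\ref{exchange}.

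\subsection{Pairs and the logarithmic slope}\label{pairs}
To a pair $(a,b)$ with $a<b$ we attach its \emph{center} $x=M[a,b]$ and the numbers
$$
h=\frac{b-a}2\,,\qquad\nu=\frac1{\sqrt{1+h^2}}\,,\qquad\tau=\nu h\,.
$$
Then $a=(x-\tau)/\nu$ and $b=(x+\tau)/\nu$. The partial derivatives of $M$ are
$$
M_a=\tfrac\nu2(1+x\tau)=\tfrac{\nu^3}2(1+bh)\,,\qquad M_b=\tfrac\nu2(1-x\tau)=\tfrac{\nu^3}2(1-ah)\,.
$$
Call the pair \emph{regular} if $a\ge1$ and $ah<1$. Since $x-a=h-x\tau h/(1+\nu)$, a regular pair with $x\le\sqrt3$ satisfies
\begin{equation}\label{geom}
\max\{0.4h,\ h-0.87h^2\}\le x-a\le\tau\le h\le b-x\,.
\end{equation}
The bound $x-a\ge0.4h$ holds for all regular pairs. For regular pairs put
$$
\lambda_+=\frac{b^2-x^2}2+\log2M_b\,,\qquad\lambda_-=\frac{a^2-x^2}2+\log2M_a\,,\qquad\Lambda=\lambda_+-\lambda_-\,,
$$
and $g=\Phi(a)+\Phi(b)-2\Phi(x)$. Then
\begin{equation}\label{dg}
\partial_ag=e^{-a^2/2}(e^{\lambda_-}-1)\,,\qquad\partial_bg=e^{-b^2/2}(e^{\lambda_+}-1)\,.
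\end{equation}
When $a$ is fixed, we shall use the functions
$$
L_a(h)=\lambda_+(a,a+2h)\,,\qquad\kappa(a,h)=-\frac{\partial_b\lambda_+}{M_b}\,,\qquad u(a)=\frac{\bar a^3}{1-0.6a\bar a}\,.
$$

By (F1) and (F2), the one-sided derivatives of $\B$ can be written as
$$
\B'(x\pm)=-c\,e^{-x^2/2-\ell(x\pm)}\,,
$$
where $\ell$ is non-increasing and vanishes on $(\sqrt3,\infty)$. We put $\ell(1)=\ell(1+)$.

\subsection{Tight pairs}\label{tight}
A pair is \emph{tight} if $x>1$ and $\B(a)+\B(b)=2\B(x)$. A tight pair is \emph{long} if $b\ge\sqrt3$. A \emph{parent} of a tight pair $(a,b)$ is a tight pair centered at $a$ or at $b$. The following facts are proved in Sections~\ref{basic}--\ref{smooth}.
\begin{itemize}
\item[(T1)] Every tight pair is regular and satisfies $\tau\le4\bar x$. Hence $x<\sqrt3$ and, by \eqref{geom}, $\bar x\ge\bar a/5$ and $h\le2\bar a$.
\item[(T2)] The centers of tight pairs are dense in $(1,\sqrt3)$.
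\item[(T3)] Each endpoint of a tight pair that lies in $(1,\sqrt3)$ is the center of a parent. Every parent of $(a,b)$ contains $[a,\min\{b,\sqrt3\}]$. There is no infinite sequence of successive parents.
\item[(T4)] The function $\ell$ is continuous on $[1,\infty)$. For a tight pair,
\begin{equation}\label{slopes}
\ell(x)=\ell(b)+\lambda_+\,,\qquad\ell(x)\ge\ell(a)+\lambda_-\,,
\end{equation}
with equality in the second relation if $a>1$.
\end{itemize}
In particular, $\B\in C^1(1,\infty)$.

\subsection{The sets $K_t$}\label{sets}
Put $K_0=\{1\}$ and $K_1=[\sqrt3,\infty)$. Recursively, let $K_t$ be the set of centers of tight pairs in $K_{t^-}\times K_{t^+}$. We shall see in a moment that this agrees with the definition in (B).

Write $T_k=K_{1-2^{-k}}$. Let $P_k$ be the part of $T_k$ that begins at the leftmost point of $T_k$ serving as the left endpoint of a long pair, and put
$$
\delta_k=\sqrt3-\min P_k\,,\qquad\eta_k=\ell(\min P_k)\,.
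$$
Sections~\ref{long}--\ref{span} establish the following.
\begin{itemize}
\item[(K1)] If $s<t$, then every point of $K_s$ is less than every point of $K_t$.
\item[(K2)] No tight pair has both endpoints in the same $K_t$.
\item[(K3)] All $P_k$ are non-empty, $0.198\delta_k\le\delta_{k+1}\le0.48\delta_k$, and $\eta_k=O(\delta_k^4)$.
\item[(K4)] If $[s,t]$ is a dyadic interval of length $2^{-n}$, then tight pairs in $K_s\times K_t$ have $h=O(2^{-n})$ and $\Lambda=O(8^{-n})$.
\end{itemize}

\subsection{The graph of $\B$ is the bridge}
Call a tight pair \emph{good} if it lies in $K_s\times K_t$ for a dyadic interval $[s,t]$. We claim that all tight pairs are good. If not, (T3) provides a bad pair $(a,b)$ all of whose parents are good. Then $a\in K_s$ and $b\in K_t$ for some $s$ and $t$, and $s<t$ by (K1) and (K2).

If $s>0$, then $(a,b)$ has a parent in $K_{s^-}\times K_{s^+}$, so (T3) and (K1) give $t\le s^+$. Similarly, $t^-\le s$ if $t<1$. Now either $[s,t]=[0,1]$, or one of these inequalities, applied to the index with the larger denominator, forces $t=s^+$ or $s=t^-$. Thus the pair is good after all.

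By (T2), the union of the sets $K_t$ is therefore dense in $[1,\infty)$. By induction each $K_t$ is closed, and by (K1) it is dense in its convex hull. So it is an interval. If $[s,t]$ is dyadic and $K_s,K_t$ are non-empty, then the gap between them contains a center, whose index lies in $(s,t)$. This is possible only if $K_{(s+t)/2}\ne\varnothing$. Hence all $K_t$ are non-empty.

By the Bellman inequality, every $\C_t$ lies on or under the graph of $\B$. A point of $\C_t$ is on the graph exactly when the two points producing it are on the graph and form a tight pair. So the two definitions of $K_t$ agree, and \eqref{bridge} follows from density and continuity.

Finally, suppose that $K_t=\{y\}$. For large $n$ there are tight pairs $(a_n,y)\in K_{t-2^{-n}}\times K_t$. By (K4), \eqref{slopes}, and \eqref{Lambda} below, $a_n\to y$ and $\ell(a_n)-\ell(y)=O((y-a_n)^3)$. So at $a_n$ the function $\B$ differs from its tangent at $y$, taken in the variable $\Phi$, by $O((y-a_n)^4)$. But Section~\ref{parents} gives a smooth majorant $F$ of $\B$ that touches it at $y$ and has $F''(y)+yF'(y)<0$. This forces a difference of order at least $(y-a_n)^2$. The contradiction completes the proof of (B).

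To prove (D), note that $B_n=\B$ on all $K_t$ with $2^nt\in\mathbb Z$. Each gap between these sets lies inside a tight pair as in (K4). It has length $O(2^{-n})$, and by \eqref{slopes} the oscillation of $\ell$ on it is $O(8^{-n})$. Hence $\B$ exceeds its chord over the gap by $O(16^{-n})$.

\subsection{The constant $c$ and the contact at $\sqrt3$}
For any sequence as in (A), the Bellman inequality gives
\begin{equation}\label{chain}
\frac12+c\sum_{k<n}2^k\Phi(b_k)\le2^n\B(a_n)\le2^nc\,\Phi(a_n)\,.
\end{equation}
The point $a_n=\min P_n$ is the end of such a sequence in which all pairs $(a_k,b_k)$ are tight. For this sequence the first inequality is an equality, while
\begin{equation}\label{defect}
c\Phi(a_n)-\B(a_n)=c\int_{a_n}^{\sqrt3}(1-e^{-\ell(y)})e^{-y^2/2}\,dy\le c\,\eta_n\delta_ne^{-a_n^2/2}\,.
\end{equation}
By (K3) this is $o(2^{-n})$, and \eqref{const} follows. The numerical bounds are obtained on Level~5.

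The function $c\Phi-\B$ is non-increasing, so \eqref{defect} and (K3) also give the upper bound in (C). For the lower bound, the Bellman inequality for $(a,\sqrt3)$ yields $c\Phi(a)-\B(a)\ge c\,g(a,\sqrt3)$. By (L1) of Section~\ref{La}, $L_a'(h)\ge\bar ah^2/3$ for $h\le\bar a/2$. Hence \eqref{dg} shows that $g(a,\sqrt3)$ is at least a positive multiple of $\bar a^5$.

\section{Level 3: The properties of tight pairs}

\subsection{Tight pairs are regular}\label{basic}
Let $(a,b)$ be tight. Since $x>1$, we have $a>0$ and $ab>1$. With $x$ fixed, $\partial_\tau a=-(1-x\tau)\nu^{-3}$ and $\partial_\tau b>0$. If $x\tau\ge1$, a small decrease of $\tau$ would increase $\B(a)+\B(b)$, which is impossible. So $ah<1$.

Suppose that $a<1$. The function
$$
E(r)=2\B(M[r,b])-\B(b)-\B(r)
$$
is non-negative and vanishes at $a$. Let $0\le p<q\le1$. The Bellman inequality and case (a) of Section~\ref{exchange} give
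$$
\B(M[p,b])+\B(M[q,b])<2\B(M[M[p,q],b])\,.
$$
By (F3), it follows that $2E(\A(t))>E(\A(t^-))+E(\A(t^+))$ for all binary rational $t\in(0,\frac12)$. So $E(\A(\frac14))>0$, and $E\circ\A$ lies above its piecewise linear interpolant with nodes $0,\frac14,\frac12$. Thus $E>0$ on $(0,1)$, a contradiction. Hence the pair is regular.

Now fix $a$ and move $b$ to the left and to the right in the Bellman inequality. We get
\begin{equation}\label{onesided}
\ell(x-)-\ell(b-)\le\lambda_+\le\ell(x+)-\ell(b+)\,.
\end{equation}
In particular, $\lambda_+\ge0$. By Section~\ref{lambda}, this implies $\tau\le4\bar x$, and (T1) is proved.

\subsection{Touching from above}\label{perron}
\emph{Let $x>1$. Suppose that a $C^2$ function $F$ satisfies $F\ge\B$ near $x$, $F(x)=\B(x)$, and $F''(x)+xF'(x)<0$. Then $x$ is the center of a tight pair.}

This is the usual Perron argument. After adding a small multiple of $(\,\cdot\,-x)^2$, we may assume that $F>\B$ in a punctured neighborhood of $x$. We may also assume that $F$ decreases there. By Taylor's formula, there is $\tau_0>0$ such that $F$ satisfies the Bellman inequality for all pairs with center near $x$ and $\tau\le\tau_0$.

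Suppose that no tight pair is centered at $x$. Both endpoints tend to $+\infty$ as $\tau\to1$. So, by compactness, the Bellman inequality for $\B$ holds with a fixed positive margin for all centers near $x$ and all $\tau\ge\tau_0$. Replace $\B$ near $x$ by $\min\{\B,F-\eps\}$. For small $\eps$, the new function has all the properties required in the last sentence of (F1), and it is smaller than $\B$ at $x$. This is a contradiction.

By \eqref{dg} and (L1), $g>0$ for all sufficiently short pairs inside $(1,\sqrt3)$. Hence $\B$ is not an affine function of $\Phi$ on any subinterval of $(1,\sqrt3)$. Being concave in $\Phi$, it is touched from above, somewhere in each subinterval, by a strictly concave quadratic polynomial in $\Phi$. This proves (T2).

\subsection{Parents}\label{parents}
Let $(a,b)$ be tight, let $e\in(1,\sqrt3)$ be one of its endpoints, and let $y$ be the other. Let $G$ be an affine function of $\Phi$ that majorizes $\B$ and touches it at $x$. Then $F(r)=2G(M[r,y])-\B(y)$ majorizes $\B$ and touches it at $e$.

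We have $F'(e)<0$, and $F''(e)+eF'(e)$ equals $F'(e)\,\partial_a\lambda_-$ if $e=a$, and $F'(e)\,\partial_b\lambda_+$ if $e=b$. The derivative $\partial_a\lambda_-$ is positive by \eqref{dlambda}. If $e=b$, then $h<\bar a/2$, so $\partial_b\lambda_+>0$ by (L1). Section~\ref{perron} now gives a tight pair centered at $e$.

Let $(p,q)$ be any such pair. Then
\begin{align*}
4\B(M[e,y])&=\B(p)+\B(q)+2\B(y)\\
&\le2\B(M[p,y])+2\B(M[q,y])\le4\B\bigl(M[M[p,y],M[q,y]]\bigr)\,.
\end{align*}
If $e=a$ and $q<\min\{b,\sqrt3\}$, this contradicts case (b) of Section~\ref{exchange}. If $e=b$ and $p>a$, it contradicts case (c). So $[p,q]$ contains $J=[a,\min\{b,\sqrt3\}]$.

By \eqref{geom}, passing to a parent centered at $a$ extends $J$ to the left by at least $|J|/4$. Passing to a parent centered at $b$ extends $J$ to the right by at least $|J|$, or up to $\sqrt3$. Either can happen only finitely many times. This proves (T3).

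\subsection{$\B$ has no corners beyond $1$}\label{smooth}
A corner at $x>1$ can be touched from above as in Section~\ref{perron}, so it is the center of a tight pair $(a,b)$. Thus there are no corners in $[\sqrt3,\infty)$. By \eqref{onesided}, the jump of $\ell$ at $b$ is at least as large as the jump at $x$. Iterating, we would get an infinite sequence of parents. So $\ell$ is continuous.

The first relation in \eqref{slopes} now follows from \eqref{onesided}. The second is obtained in the same way by moving $a$, which is moved only to the right if $a=1$.

\subsection{Long pairs}\label{long}
By (T3), the left endpoint of a long pair is either $1$ or the center of a long pair, and every such center belongs to some $T_k$. Starting from a center near $\sqrt3$ and passing to parents centered at right endpoints, we find centers of long pairs arbitrarily close to $\sqrt3$. But $\bar x\ge5^{-k}\delta_0$ on $T_k$ by (T1). Hence all the compact sets $T_k$, and so all $P_k$, are non-empty.

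Fix a long pair $(a,b)$ and write $L=L_a$, so that $\ell(x)=L(h)$. Put $x_s=M[a,a+2s]$ and $dm(s)=e^{-x_s^2/2}\,dx_s$. The density of $m$ is positive and decreasing on $[0,1/a)$. For every $r$ in this interval, the Bellman inequality and concavity give
\begin{equation}\label{support}
\begin{aligned}
c\int_r^he^{-L(s)-\ell(a+2s)}\,dm(s)&=\tfrac12[\B(a+2r)-\B(b)]\\
&\le\B(x_r)-\B(x)\le c\,e^{-L(h)}\int_r^hdm\,.
\end{aligned}
\end{equation}
Letting $r\downarrow h$, we get $L'(h)\le0$. We also know that $L(h)\ge0$. By (L1), these two facts imply
\begin{equation}\label{hrange}
H(a)\le h\le\tfrac43H(a)\,,\qquad\text{and }h\le\bar a\text{ if }\bar a\le0.36\,.
\end{equation}

Suppose that $k\ge1$ and $\delta_k\le0.36$. The long pair with left endpoint $\min P_k$ has $\bar x\le\delta_k-(1-0.87\delta_k)h$ and $\Lambda=\eta_k$. So \eqref{Lambda} gives
\begin{equation}\label{eta}
\eta_k\le\frac{27}{64}\,\frac{\delta_k^4}{(1-0.87\delta_k)^3}\,.
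\end{equation}

\subsection{Pairs with left endpoints in $P_k$}\label{anchor}
Call a set \emph{$\varkappa$-stiff} if $|\ell(y)-\ell(y')|\ge\varkappa|y-y'|$ for all its points $y,y'$. In Section~\ref{tips} we prove by induction the following statement for $k\ge1$.

\smallskip
(S$_k$) \emph{The set $P_k$ has diameter at most $\delta_k/100$ and is $\sigma_k\delta_k^3$-stiff, where $\delta_k$ and $\sigma_k$ are as in the first two columns of the table.}
$$
\begin{array}{c|cc|cc}
&\delta_k\le&\sigma_k&\vartheta/\delta_k^3&p/\delta_k^3\\ \hline
k=1&0.327&500&2.56&630\\
k=2&0.104&90&1.12&146\\
k\ge3&0.029&46&0.94&81
\end{array}
$$

Assume (S$_k$), or that $k=0$, and write $\delta=\delta_k$. Take two tight pairs $(a,b)$ and $(a',b')$ with $a,a'\in P_k$, with centers $x,x'$, and with $|\ell(b)-\ell(b')|\ge\varkappa|b-b'|$. Join them by a path of regular pairs that is monotone in each coordinate. If $k\ge1$, assume that $h\le\delta$ and $x\le\sqrt3$ on the path. \emph{If $q>0$ and $\varkappa-\partial_b\lambda_+\ge qM_b$ wherever $b$ varies, then}
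\begin{equation}\label{transfer}
|\ell(x)-\ell(x')|\ge\frac{q-0.011\delta^3}{1.024+q/(81\delta^3)}\,|x-x'|\,.
\end{equation}
\emph{For $k=0$ the fraction may be replaced by $q$.}

Indeed, put $D=|\ell(x)-\ell(x')|$, $\xi_a=\int M_a|da|$, and $\xi_b=\int M_b|db|$. Then $|x-x'|\le\xi_a+\xi_b$. If $k=0$, then $\xi_a=0$, and \eqref{slopes} gives $D\ge q\xi_b$.

Let $k\ge1$ and $\gamma=1-0.87\delta$. On the path, $\bar x\le\delta-\gamma h$. By \eqref{cross}, the numbers $\vartheta$ and $p$ in the table satisfy
$$
\frac{|\partial_a\lambda_+|}{M_a}=\frac{|\partial_b\lambda_-|}{M_b}\le\frac{8\delta^3}{9\gamma^2(1-3\delta^2)}\le\vartheta\,,
$$
$$
\frac{\sigma_k\delta^3-\partial_a\lambda_-}{M_a}\ge\Bigl(\frac{2\sigma_k}{1+\sqrt3\,\delta}-6\Bigr)\delta^3\ge p\,.
$$
The two equalities in \eqref{slopes} therefore give $D\ge q\xi_b-\vartheta\xi_a$ and $D\ge p\xi_a-\vartheta\xi_b$. Multiplying them by $p+\vartheta$ and $q+\vartheta$, respectively, and adding, we get
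$$
(p+q+2\vartheta)D\ge(pq-\vartheta^2)(\xi_a+\xi_b)\,.
$$
Since $\vartheta^2/p\le0.011\delta^3$, $2\vartheta/p\le0.024$, and $p\ge81\delta^3$, this proves \eqref{transfer}.

In particular, \emph{\eqref{transfer} holds for any two long pairs with $a,a'\in P_k$ at which $\kappa\ge q$.} To see this, take $\varkappa=0$, assume that $b\le b'$, and change first $b$ and then $a$. On the first leg $\kappa$ increases, by (L2). For $k\ge1$ the path is allowed: \eqref{hrange} gives $b'\le\sqrt3+\delta$, so $h\le\delta$ on it, and its centers are at most $\max\{x,x'\}+\delta/100<\sqrt3$.

\subsection{The sets $P_k$ are short and stiff}\label{tips}
Along with (S$_k$) we show that
\begin{equation}\label{location}
0.198\delta_k\le\bar x\le0.48\delta_k\qquad\text{for }x\in T_{k+1}\,,\ k\ge0\,.
\end{equation}
The lower bound follows from (T1) and the bound on the diameter of $P_k$. We use the fact that a long pair with $a\in P_k$ and $x\in P_{k+1}$ satisfies $0\le L_a(h)\le\eta_{k+1}$, and that $L_a$ decreases for $h\ge H(a)$. The values quoted below come from Level~5.

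\subsubsection{The set $P_1$}
Since $H(1)>0.66$, we have $x>1.385$ on $T_1$. By \eqref{eta}, $\eta_1<0.02$. As $L_1(0.81)>0.025$ and $L_1(0.825)<0$, the points of $P_1$ come from $0.81<h<0.825$. So $P_1\subset[1.406,1.408]$. This set is $18$-stiff because $\kappa(1,0.81)>18$. This proves (S$_1$).

\subsubsection{The set $P_2$}
For $a\in[1.406,1.408]$ we have $H(a)>0.225$. So $\bar x<0.141$ on $T_2$, and $\eta_2<0.00025$ by \eqref{eta}. By (L2), $L_a(0.29)>0.00038$ and $L_a(0.3)<0$. Hence the points of $P_2$ come from $0.29<h<0.3$, and $P_2\subset[1.6288,1.636]$. Now \eqref{eta} gives
\begin{equation}\label{eta2}
\eta_2\le0.561\delta_2^4<6.6\cdot10^{-5}\,.
\end{equation}
Since $\kappa(1.406,0.29)>0.11$, \eqref{transfer} shows that $P_2$ is $0.102$-stiff, and $0.102>90\delta_2^3$. Its diameter is therefore at most $\eta_2/(90\delta_2^3)<\delta_2/100$. This proves (S$_2$).

\subsubsection{From $P_k$ to $P_{k+1}$ for $k\ge2$}
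Let $a\in P_k$, so that $0.99\delta_k\le\bar a\le\delta_k\le0.104$. From $h\ge0.6\bar a$ and \eqref{geom} we get $\bar x\le0.433\delta_k$ on $T_{k+1}$. By \eqref{eta}, $\eta_{k+1}<0.018\bar a^4$. By (L4), the points of $P_{k+1}$ come from $h>0.78\bar a$, and there $\kappa\ge1.05\bar a^3\ge1.018\delta_k^3$.

Using \eqref{geom} and \eqref{eta} once more, we get $\delta_{k+1}\le0.276\delta_k\le0.029$ and
\begin{equation}\label{etak}
\eta_{k+1}\le0.456\delta_{k+1}^4\le0.0028\,\bar a^4\,.
\end{equation}
By \eqref{transfer}, $P_{k+1}$ is $0.971\delta_k^3$-stiff, and $0.971\delta_k^3\ge46\delta_{k+1}^3$. Its diameter is at most $0.456\delta_{k+1}/46<\delta_{k+1}/100$.

This proves (S$_{k+1}$), \eqref{location}, and (K3). It also shows that $T_0<T_1<\dots<K_1$ in the sense of (K1).

\subsection{Every long pair has $\kappa(a,h)\ge0.325\,u(a)$}\label{average}
Let $a\in P_k$, and write $L=L_a$, $H=H(a)$, and $r=0.67H$. By \eqref{location},
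$$
a+2r\ge\sqrt3-0.196\bar a>\max T_{k+1}\,.
$$
Hence $\ell(a+2s)\le\eta$ for $s\ge r$, where $\eta=\eta_{k+1}$. For $k=0$ we may take $\eta=0$, because $1+2r>\sqrt3$. In all cases $\ell(a+2s)=0$ for $s\ge H$.

Put $w(s)=m([r,s])$. From \eqref{support}, the inequality $e^y-1\ge y$, and integration by parts, we get
$$
\int_r^hw(s)L'(s)\,ds=\int_r^h(L(h)-L(s))\,dm(s)\le\eta\,w(H)\,.
$$
The function $w$ is concave. So $w(s)/w(H)\ge(s-r)/(H-r)$ where $L'\ge0$, and the opposite inequality holds where $L'\le0$. Therefore
\begin{equation}\label{moment}
\int_r^h(s-r)L'(s)\,ds\le0.33H\eta\,.
\end{equation}

Recall that $L'(s)=s^2(H-s)W(s)$ with $W$ increasing. Put $U=\frac{27}4L'(0.4\bar a)$. Since $0.4\bar a\le r$ and $s^2(H-s)\le\frac4{27}H^3$, we have $H^3W(r)\ge U$. If $h\ge1.12H$, this gives $-L'(h)\ge0.1505U$.

Let $h<1.12H$. Direct integration gives
$$
\int_{0.67}^1(s-0.67)s^2(1-s)\,ds>0.004208\,,
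$$
$$
\int_1^{1.12}(s-0.67)s^2(s-1)\,ds<0.003458\,.
$$
The ratio of $\int_H^h(s-r)s^2(s-H)\,ds$ to $h^2(h-H)$ increases with $h$ on $(H,2H)$, as the substitution $s=H+\theta(h-H)$ shows. So \eqref{moment} yields
$$
0.004208\,UH^2-0.33H\eta\le\frac{0.003458}{0.1505}\,H^2\,(-L'(h))\,.
$$
Since $H\ge0.6\bar a$, in both cases
$$
-L'(h)\ge\min\{0.1505U,\ 0.183U-24\eta/\bar a\}\,.
$$

For $k\ne1$ we have $U\ge2.16\bar a^3$ by (L3), and $\eta\le0.0028\bar a^4$ by \eqref{etak}. For $k=1$ we have $U\ge2.7\bar a^3$ by Level~5, and $\eta\le0.006\bar a^4$ by \eqref{eta2}. Thus always $-L'(h)\ge0.325\bar a^3$. It remains to divide by $2M_b\le1-0.6a\bar a$.

\subsection{The sets between $T_k$ and $T_{k+1}$}\label{span}
Fix $k\ge0$, and write $\delta=\delta_k$ and $u=u(\min P_k)$. Then $\delta^3\le u\le1.8\delta^3$, and $u(a)\ge0.966u$ on $P_k$ by the bound on its diameter. For $0.011u\le q\le0.314u$, the fraction in \eqref{transfer} is at least $(q-0.011u)/1.031$. By Section~\ref{average} we may take $q=0.3139u$ for long pairs. So \emph{$T_{k+1}$ is $0.293u$-stiff}. The set $P_k$ is also $0.293u$-stiff, by (S$_k$).

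An index $t$ between $1-2^{-k}$ and $1-2^{-k-1}$ has \emph{generation} $n\ge1$ if its denominator is $2^{k+1+n}$. Put
$$
\rho_1=0.4\delta\,,\qquad\rho_{n+1}=\tfrac12\rho_n(1+0.87\rho_n)\,,
$$
$$
\varkappa_1=0.247u\,,\qquad\varkappa_n=\varkappa_{n-1}-3\delta\rho_n^2\,.
$$
Then $\rho_2<0.19$, and $6\delta\rho_2^2\le0.24u$ by (L3). Also $\rho_{n+1}^2<\rho_n^2/2$ for $n\ge2$. It follows by induction that
\begin{equation}\label{margin}
\varkappa_n>6\delta\rho_{n+1}^2\qquad\text{for all }n\ge1\,.
\end{equation}
We prove the following by induction on the generation $n$ of $t$.
\begin{itemize}
\item[(i)] Tight pairs in $K_{t^-}\times K_{t^+}$ have $a\ge\min P_k$ and $h\le\rho_n$.
\item[(ii)] The set $K_t$ is $\varkappa_n$-stiff.
\item[(iii)] $K_{t^-}<K_t<K_{t^+}$.
\end{itemize}

\subsubsection{Generation $1$}
A tight pair $(a,b)\in T_k\times T_{k+1}$ has a long parent $(a^*,b^*)$ centered at $b$, with $a^*\in P_k$. By (T3) and (T1), $a\ge a^*$ and $b-a^*\le0.8\delta$. This gives (i).

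Join two such pairs by a segment. On it, (L2) and (L3) give $\partial_b\lambda_+=\frac12L_a'(h)\le0.16u$, and $M_b\le\frac12$. So \eqref{transfer} applies with $\varkappa=0.293u$ and $q=0.266u$, which gives (ii).

By \eqref{location}, $h\ge0.25\delta$. Hence $x-a\ge0.1\delta$ exceeds the diameter of $P_k$. Also $\bar x\ge(\bar a+\bar b)/2>0.48\delta$. This gives (iii).

\subsubsection{Generation $n\ge2$}
One of $t^\pm$ has generation $n-1$. So a tight pair in $K_{t^-}\times K_{t^+}$ lies between the center and an endpoint of a pair that satisfies (i) for $n-1$. Thus (i) follows from \eqref{geom}. If $K_{t^-}=T_k$, we may now replace it by $P_k$. Then both sets $K_{t^\pm}$ are $\varkappa_{n-1}$-stiff.

Join two tight pairs in $K_{t^-}\times K_{t^+}$ by a segment, and denote increments along it by $\Delta$. By \eqref{short}, on the segment $\partial_b\Lambda$ and $-\partial_a\Lambda$ are at most $6\delta\rho_n^2$. If $\Delta a<0<\Delta b$, then \eqref{slopes} would give
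$$
\varkappa_{n-1}(|\Delta a|+\Delta b)\le\Delta\bigl(\ell(a)-\ell(b)\bigr)=\Delta\Lambda\le6\delta\rho_n^2(|\Delta a|+\Delta b)\,,
$$
contrary to \eqref{margin}. So, after interchanging the pairs if necessary, we may assume that $\Delta a,\Delta b\ge0$. Since $M_a+M_b\le1$, we have $0\le\Delta x\le\max\{\Delta a,\Delta b\}$.

If $\Delta b\ge\Delta a$, then \eqref{slopes} and \eqref{short} give
$$
-\Delta\ell(x)=-\Delta\ell(b)-\Delta\lambda_+\ge(\varkappa_{n-1}-3\delta\rho_n^2)\Delta b\ge\varkappa_n\Delta x\,.
$$
If $\Delta a>\Delta b$, the left endpoints exceed $1$, and we argue in the same way with $\lambda_-$. This proves (ii).

If (iii) failed for a pair with center $x$, then $(a,x]$ would contain a point of $K_{t^+}$, or $[x,b)$ would contain a point of $K_{t^-}$. Both $x-a$ and $b-x$ are at least $0.83h$. So \eqref{slopes} and \eqref{Lambda} would give
$$
0.83h\,\varkappa_{n-1}\le\ell(a)-\ell(b)\le\Lambda\le4\delta h^3\,,
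$$
again contrary to \eqref{margin}.

\subsubsection{Conclusion}
Statement (iii) gives (K1). Statement (i), together with \eqref{hrange}, (K3), and \eqref{Lambda}, gives (K4).

Suppose that both endpoints of a tight pair lie in a set $K_t$ of generation $n$. The argument used for (i) shows that $h\le\rho_{n+1}$. Then $2h\varkappa_n\le\Lambda\le4\delta h^3$, which contradicts \eqref{margin}. If both endpoints lie in $T_{k+1}$, then $h\le\rho_2$ by \eqref{location}, and we get the same contradiction with $n=1$. They cannot both lie in $K_1$, by (T1). This proves (K2).

\section{Level 4: The elementary inequalities}

\subsection{The inequality $M[M[a,y],M[b,y]]>M[M[a,b],y]$}\label{exchange}
Let $0\le a<b$, $y>0$, $y\notin[a,b]$, and $x=M[a,b]$. We prove the inequality in three cases:
\begin{itemize}
\item[(a)] $b\le1<y$;
\item[(b)] $1\le a<b\le\sqrt3$, $b<y\le x+2$, and $M[x,y]\le\sqrt3$;
\item[(c)] $1\le y<a$, $x\le\sqrt3$, $ah<1$, and $h\le2\bar a$.
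\end{itemize}

Write $a=y-2\tan\varphi_1$ and $b=y-2\tan\varphi_2$, where the angles lie in $(-\frac\pi2,\frac\pi2)$ and have the same sign. Then $M[a,y]=y\cos\varphi_1-\sin\varphi_1$, and similarly for $b$. Let $\omega$ and $\psi$ be the half-sum and the half-difference of the angles, and put
$$
v=\frac{\sin^2\psi}{\cos^2\omega}>0\,,\qquad w=\frac{\sin\varphi_1\sin\varphi_2}{\cos^2\omega}>0\,.
$$
The numbers $1-v$, $1+w$, and $1+v+w$ are obtained by dividing $\cos\varphi_1\cos\varphi_2$, $\cos^2\psi$, and $1$ by $\cos^2\omega$. Hence $h^2=4v(1+w)/(1-v)^2$. Put
$$
x_0=\frac{1-v}{1+v}\cdot\frac{a+b}2=\frac{(1-v)y-2\tan\omega}{1+v}\,.
$$
Then $x_0=(1+\eps)x$, where $\eps>0$ and $\eps(2+\eps)=4vw/(1+v)^2$. Moreover,
\begin{align*}
M[a,y]+M[b,y]&=(1+v)(x_0+y)\cos\psi\cos\omega\,,\\
M[a,y]\,M[b,y]-1&=(1+v)(x_0y-1)\cos^2\omega\,.
\end{align*}
Since $1-M[p,q]^{-2}=4(pq-1)/(p+q)^2$, our inequality is equivalent to
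\begin{equation}\label{E}
E(x_0)>\Bigl(1+\frac{vw}{1+v+w}\Bigr)E(x)\,,\qquad E(r)=\frac{ry-1}{(r+y)^2}\,.
\end{equation}
The function $E$ is increasing and non-positive on $(0,1/y]$, and it is positive beyond $1/y$. So \eqref{E} holds whenever $xy\le1$. This already gives a short proof of the inequality of \cite[Section~4.3]{NVV}.

Now let $xy>1$, and put
$$
\theta=\frac x{x+y}\le0.64\,,\qquad J=\frac1{xy-1}+\frac{y-x}{y+x}\,.
$$
Then $E(x_0)/E(x)=1+(J\eps-\theta^2\eps^2)/(1+\theta\eps)^2$.

In all three cases $h\le1$, so $v\le3-2\sqrt2$ and
$$
\frac w{1+v}=\frac{1+v}{4v}\,\eps(2+\eps)\ge3.4\eps\,.
$$
Also
$$
\eps(2+\eps)\le\frac{h^2w}{1+w}\le h^2\min\{1,\tfrac14(a-y)(b-y)\}\le0.37\,,
$$
because $h\le\frac12$ in cases (a) and (b), while $a-y<0.74$ and $b\le3$ in case (c). So $\eps<0.2$.

We check below that $2J\ge1+h^2/4$, and hence $2J\ge1+v$. Given this, \eqref{E} follows from
$$
(1-2\theta^2\eps)(1+3.4\eps)>(1+\eps/2)(1+\theta\eps)^2\,.
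$$
The difference of the two sides is at least $\eps(0.8-3.84\eps-0.21\eps^2)>0$.

It remains to estimate $J$, which decreases in $x$.

In case (a), $J\ge\frac1{y-1}+\frac{y-1}{y+1}\ge\frac34$.

In case (b), let $z$ and $\tau'$ be the center and the parameter $\tau$ of the pair $(x,y)$. Then $J=(1-\tau'^2)/(z^2-1)+\tau'/z$. Since $h\le y-x\le2$, we have $h/(2\sqrt2)\le\tau'\le1/\sqrt2$. As $h\le0.37$,
$$
2J-1\ge\tau'(2/\sqrt3-\tau')\ge0.15h\ge h^2/4\,.
$$

In case (c), replace $x$ by $\sqrt3$. Since $\bar y\ge h/2$,
$$
2J-1\ge\frac{\sqrt3\,\bar y}{2-\sqrt3\,\bar y}-\frac{2\bar y}{2\sqrt3-\bar y}\ge\frac{\bar y}{2\sqrt3}+\frac{\bar y^2}2\ge\frac{h^2}4\,.
$$

\subsection{The functions $\lambda_\pm$}\label{lambda}
Put $A=x(3-x^2)$ and $\beta=x^2-1$. For regular pairs, differentiation gives
\begin{equation}\label{dlambda}
\begin{aligned}
d\lambda_+&=\frac{h^2}{2(1-ah)}\bigl[(\nu A-2\beta h)\,db-\nu A\,da\bigr]\,,\\
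d\lambda_-&=\frac{h^2}{2(1+bh)}\bigl[(\nu A+2\beta h)\,da-\nu A\,db\bigr]\,.
\end{aligned}
\end{equation}
Differentiating in $\tau$ with $x$ fixed, we also get
\begin{equation}\label{integral}
\lambda_\pm=\int_0^{\pm\tau}\frac{s^2(A-\beta s-2xs^2)}{(1-xs)(1-s^2)^2}\,ds\,.
\end{equation}

If $x\ge\sqrt3$, then $\lambda_+<0$. If $x<\sqrt3$, the quadratic polynomial in \eqref{integral} equals $\bar x^2(\sqrt3-16x)<0$ at $s=3\bar x$. So its positive root $\tau_1$ is less than $3\bar x$. The integrand is $s^2(\tau_1-s)$ times a positive increasing function. Hence $\lambda_+\ge0$ implies $\tau\le\frac43\tau_1\le4\bar x$.

From now on let $x\le\sqrt3$, so that $0\le A\le6\bar x$ and $0<\beta\le2$. Since $A+\beta s-2xs^2=A(1-s^2)+\beta s(1-xs)$, we have $\lambda_-\le0$. Next, $1+x^2\ge x^2(3-x^2)$, so \eqref{integral} gives
\begin{equation}\label{Lambda}
\Lambda=\int_0^\tau\frac{2xs^2(3-x^2-(1+x^2)s^2)}{(1-x^2s^2)(1-s^2)^2}\,ds\le\int_0^\tau\frac{2As^2\,ds}{(1-s^2)^2}\le4\bar xh^3\,.
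\end{equation}
From \eqref{dlambda},
\begin{equation}\label{cross}
-\frac{\partial_a\lambda_+}{M_a}=-\frac{\partial_b\lambda_-}{M_b}=\frac{\tau^2A}{1-x^2\tau^2}\,,\qquad\frac{\partial_a\lambda_-}{M_a}\le h^2(6\bar x+4h)\,.
\end{equation}

Finally, let $h\le0.19$. Then $\bar x\le\bar a-0.83h$. Since $a\bar a\le\frac34$, this gives $\bar x\le\bar a(1-ah)$, and it also gives $6\bar x+4h\le6\bar a$. So \eqref{dlambda} yields
\begin{equation}\label{short}
0\le-\partial_a\lambda_+,\ -\partial_b\lambda_-\le3\bar ah^2\,,\qquad\partial_b\lambda_+,\ \partial_a\lambda_-\le3\bar ah^2\,.
\end{equation}

\subsection{The function $L_a$}\label{La}
Let $1\le a<\sqrt3$ and $0\le h<1/a$. Differentiation gives
$$
L_a'(h)=\frac{h^2N}{(1-ah)(1+h^2)^2}\,,\qquad\kappa(a,h)=-\frac{h^2\nu N}{(1-ah)^2}\,,
$$
where
$$
N=N(a,h)=a(3-a^2)-5(a^2-1)h-4ah^2+(4-2a^2)h^3-4ah^4\,.
$$
With $\delta=\bar a$ and $h=r\delta$, this becomes
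\begin{equation}\label{N}
\begin{aligned}
N/\delta={}&6-10r+\sqrt3\,\delta(10r-3-4r^2)+\delta^2(1-5r+4r^2-2r^3)\\
&+4\sqrt3\,\delta^3r^3(1-r)+2\delta^4r^3(2r-1)\,.
\end{aligned}
\end{equation}

(L1) \emph{We have $L_a'(h)=h^2(H-h)W(h)$, where $W$ is positive and increasing, $HW(0)\ge2\bar a$, and $H=H(a)\in[0.6\bar a,1/a)$. If $\bar a\le0.36$, then $H\le0.75\bar a$.}

Indeed, $N$ is concave and decreasing in $h$. It equals $a(3-a^2)\ge2\bar a$ at $h=0$, and it is negative at $h=1/a$. Let $H$ be its root. By concavity, $N/(H-h)$ increases. The factor $(1-ah)^{-1}(1+h^2)^{-2}$ increases too, since its logarithmic derivative has the sign of $a-4h+5ah^2>0$. The bounds for $H$ follow from \eqref{N} with $r=0.6$ and $r=0.75$.

\smallskip
(L2) \emph{Both $L_a(h)$ and $L_a'(h)$ decrease in $a$. In the region $h\ge H(a)$, the function $\kappa$ increases in both variables.}

By \eqref{dlambda}, $\partial_aL_a(h)=-\beta h^3/(1-ah)$, which is negative and decreasing in $h$. The second claim holds because $N$ decreases in both variables.

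\smallskip
(L3) \emph{We have $0.32\bar a^3\le L_a'(0.4\bar a)\le0.32u(a)$, and $L_a'$ increases on $[0,0.4\bar a]$. Also $\bar a^3(1+0.348\bar a)^2\le u(a)$.}

The monotonicity follows from (L1). At $r=0.4$, formula \eqref{N} gives $2\le N/\delta\le2+0.624\delta$, and the lower bound follows. By concavity, $a(1+0.79\bar a)\ge1.57$ on $[1,\sqrt3]$. This implies
$$
\frac{1+0.312\bar a}{1-0.4a\bar a}\le\frac1{1-0.6a\bar a}\,,\qquad(1+0.348\bar a)^2\le1+0.79\bar a\le\frac1{1-0.6a\bar a}\,,
$$
which gives the two upper bounds.

\smallskip
(L4) \emph{If $\bar a\le0.104$, then $L_a(0.78\bar a)\ge0.023\bar a^4$ and $\kappa(a,0.78\bar a)\ge1.05\bar a^3$.}

For $r\le0.78$, the factor $(1-ah)^{-1}(1+h^2)^{-2}$ lies between $1$ and $1+1.58\delta$. The function $N$ can be negative only for $r>0.6$, and there $N/\delta\ge6-10r$. Since $\int_{0.6}^{0.78}r^2(10r-6)\,dr<0.0843$, integrating \eqref{N} gives
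$$
\delta^{-4}L_a(0.78\delta)\ge0.0237+0.38\delta-0.15\delta^2-1.58\cdot0.0843\,\delta\ge0.023\,.
$$
At $r=0.78$ we have $-N/\delta\ge1.8-4.1\delta$, $(1-ah)^{-2}\ge1+2.53\delta$, and $\nu\ge0.996$. Hence $\kappa\ge0.78^2\cdot1.735\cdot0.996\,\delta^3\ge1.05\delta^3$.

\section{Level 5: The numerical inequalities}

\subsection{The values used on Level 3}
We use the formulas of Section~\ref{La} and the identity
$$
L_a(h)=\frac{(a+2h)^2}2-\frac{(a+h)^2}{2(1+h^2)}+\log(1-ah)-\frac32\log(1+h^2)\,.
$$
With an error of less than one unit in the last digit,
$$
\begin{array}{ll}
N(1,0.66)=0.074\,,&N(1.408,0.225)=0.028\,,\\
L_1(0.81)=0.02567\,,&L_{1.408}(0.29)=0.00039\,,\\
L_1(0.82)=0.00830\,,&L_{1.406}(0.29)=0.00053\,,\\
L_1(0.825)=-0.00136\,,\qquad&L_{1.406}(0.3)=-0.00015\,,\\
\kappa(1,0.81)=18.1\,,&\kappa(1.406,0.29)=0.113\,.
\end{array}
$$
For $a\in[1.406,1.408]$ and $h=0.4\bar a$, formula \eqref{N} gives $N\ge2.15\bar a$, while $(1-ah)^{-1}(1+h^2)^{-2}\ge1.18$. So $L_a'(0.4\bar a)\ge0.4\bar a^3$, as claimed in Section~\ref{average}.

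\subsection{The inequality $3.2237<C<3.2240$}
Put $Q=\Phi/\sqrt{2\pi}$ and $G=g/\sqrt{2\pi}$. With an error of less than $10^{-7}$,
$$
\begin{array}{ll}
Q(1)=0.1586553\,,&G(M[1,2.64],2)=0.0000412\,,\\
G(1,2.64)=0.0034762\,,\qquad&G(1.406,1.986)=0.0000419\,.
\end{array}
$$
For $n=2$, the expression in \eqref{const}, divided by $\sqrt{2\pi}$, equals
$$
Q(1)-G(1,b_0)-2G(a_1,b_1)\,.
$$
The choice $b_0=2.64$, $b_1=2$ gives $1/(2C)<0.155098$, so $C>3.2237$.

For the opposite bound, take the sequence of tight pairs that ends at $a_2=\min P_2$. In it, $a_1\in[1.406,1.408]$. By \eqref{dg} and the values of $L_a$ above, the function $b\mapsto G(1,b)$ attains its maximum for $h\in[0.82,0.825]$ and gains less than $1.1\cdot10^{-6}$ after $h=0.82$. So $G(1,b_0)<0.003478$.

Since $\lambda_-\le0$, we have $G(a_1,b_1)\le G(1.406,b_1)$. The function $b\mapsto G(1.406,b)$ attains its maximum for $h\in[0.29,0.3]$ and gains less than $7\cdot10^{-7}$ after $h=0.29$. So $G(a_1,b_1)<0.000043$.

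Finally, \eqref{defect} and \eqref{eta2} give $4(Q(a_2)-\B(a_2)/C)<0.000003$. The first inequality in \eqref{chain} is an equality for our sequence. Therefore
$$
\frac1{2C}>0.158655-0.003478-0.000086-0.000003=0.155088\,,
$$
and $C<3.2240$.

\end{document}
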